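# Pavlović's theorem in high dimensions: counterexamples and the correct form

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge32$ we construct a harmonic quasiconformal homeomorphism of the unit ball of $\mathbb R^n$ onto itself that is not bi-Lipschitz. It is built from a homogeneous harmonic cubic quasiconformal map. We also determine, in every dimension $n\ge3$, the two-point distortion of harmonic quasiconformal self-maps of the ball.

## 1. Introduction

Let $B^n$ be the unit ball of $\mathbb R^n$. A harmonic homeomorphism $f$ is *$K$-quasiconformal* if $\|Df\|^n\le K|J_f|$.

### Known results

Pavlović [P] proved that harmonic quasiconformal maps of the disk onto itself are bi-Lipschitz. For such maps of $B^n$, $n\ge3$, the following is known.

* They are Lipschitz (Kalaj [K]), with a constant depending only on $n,K,|f(0)|$ (Astala–Manojlović [AM, Theorem 2.1]).
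* They are bi-Lipschitz if $n=3$ and $f$ is a gradient. This is the main theorem of [AM].
* They are bi-Lipschitz if $K<3^{n-1}$ (Božin–Mateljević [BM], improving Kalaj–Mateljević [KM]).
* Kalaj and Zhu [KZ] proved that in $\mathbb R^3$ nonconstant harmonic quasiregular maps have nonvanishing Jacobian, and that entire ones are affine. Combined with [BM], this removes the gradient hypothesis for $n=3$. They leave $n\ge4$ open.
* They are bi-Lipschitz if they are local diffeomorphisms (Kalaj, as quoted in [ZW, §7]), and in particular if they are pluriharmonic (Zhong–Wang [ZW]).

Wood's harmonic homeomorphism with vanishing Jacobian [W] is not quasiconformal. To my knowledge it has remained open whether the Jacobian of a harmonic quasiconformal map can vanish, and whether Pavlović's theorem holds in all dimensions. We settle both questions.

### New results

**Theorem 1.** *Let $m=3$ and $n=28$ or $n\ge32$; or let $n=32$ and $m\in\{5,9,13,\dots\}$. There is a harmonic quasiconformal homeomorphism $f$ of $B^n$ onto itself, smooth on $\overline{B^n}$, such that*
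$$|f(x)|\asymp|x|^m,\qquad J_f(x)\asymp|x|^{n(m-1)}.$$

Thus Pavlović's theorem is false for every $n\ge32$. In $B^{32}$ there is not even a Hölder exponent for $f^{-1}$ that is independent of $K$.

Call a homogeneous harmonic polynomial map $P:\mathbb R^d\to\mathbb R^d$ *admissible* if
$$\det(DP(z)+\sigma I)>0\qquad\text{whenever }\sigma\ge0,\ (z,\sigma)\ne(0,0).$$

**Theorem 2.** *Admissible maps of degree $3$ exist for $d=20$ and every $d\ge24$. For $d=24$ they also exist in degrees $5,9,13,\dots$.*

For an admissible $P$, the map $P/|P|$ is a local diffeomorphism of $S^{d-1}$, hence a diffeomorphism. So $P$ is a homeomorphism of $\mathbb R^d$. For $\sigma>0$, the map $P+\sigma\,\mathrm{id}$ is a proper local diffeomorphism, hence a diffeomorphism. By homogeneity, all these maps are quasiconformal with a common $K$. Both theorems of [KZ] quoted above therefore fail in these dimensions.

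Our last result shows that finitely many critical points, like the one in Theorem 1, are the only obstruction. Let $\mu=\mu(n,K)$ be the largest degree of a homogeneous harmonic polynomial $K$-quasiconformal map of $\mathbb R^n$. By [BM, §3], $\mu$ is odd and $\mu^{n-1}\le K$.

**Theorem 3.** *Let $n\ge3$ and let $f$ be a harmonic $K$-quasiconformal map of $B^n$ onto itself. Then $Z=\{J_f=0\}$ is finite, and there are odd integers $3\le m_a\le\mu$ such that, with constants depending on $f$,*
$$|f(x)-f(y)|\asymp|x-y|\prod_{a\in Z}\bigl(|x-a|+|y-a|\bigr)^{m_a-1}.$$
*Moreover $Z\subset\{|x|<r_0\}$ and $|f(x)-f(y)|\ge c|x-y|^\mu$, where $r_0<1$ and $c>0$ depend only on $n,K,|f(0)|$.*

Since $\mu(3,K)=1$ by [KZ], Theorem 3 contains the main theorem of [AM]. Its proof is a short combination of known methods; the main work is in Theorems 1 and 2. We do not decide the bi-Lipschitz question for $4\le n\le27$ or $29\le n\le31$, nor for gradient maps with $n\ge4$.

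## 2. Preliminaries

We write $\mathbb H$ for the quaternions, with units $\mathbf i,\mathbf j,\mathbf k$, and $\mathbb O=\mathbb R^8$ for the octonions. Left multiplication by $q$ is $|q|$ times a rotation, and it is skew if $q$ is imaginary. The Hopf map
$$\mathfrak h:\mathbb H^2\to\mathbb R^5,\qquad \mathfrak h(a,b)=(|a|^2-|b|^2,\ 2\bar ab),$$
satisfies $|\mathfrak h(x)|=|x|^2$ and is invariant under left multiplication by unit quaternions. Its components are harmonic and have orthogonal gradients of equal length. So $\phi\circ\mathfrak h$ is harmonic whenever $\phi$ is.

We use four elementary facts.

**(F1)** If $p(v)$ is a polynomial and $y\in\mathbb R^N$, then
$$\sum_{i\ge0}\frac{(-1)^i|y|^{2i}\Delta^ip(v)}{\prod_{l=1}^i2l(2l+N-2)}$$
is harmonic and equals $p$ for $y=0$. This extension preserves homogeneity and the orthogonal symmetries of $p$.

**(F2)** If $\phi(v,|y|^2)$ is harmonic for $y\in\mathbb R^{N+2}$, then $\phi(v,|y|^2)\,y$ is harmonic for $y\in\mathbb R^N$.

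**(F3)** The number $\det(I+E)$ is unchanged if we restrict to a subspace containing the range of $E$. It is also unchanged if we pass to the quotient by an invariant subspace on which $E$ is nilpotent.

**(F4)** Let $\phi:\overline{B^N}\to\mathbb R^N$, $N\ge3$, be smooth and map the unit sphere into itself. Suppose $J_\phi>0$ on $\overline{B^N}\setminus\{0\}$, and either $J_\phi(0)>0$ or $\phi(0)=0$. Then $\phi$ is a homeomorphism of $\overline{B^N}$ onto itself.

To prove (F4), note that openness at regular points gives $|\phi|<1$ in $B^N$. The boundary map is a local diffeomorphism of a simply connected sphere, hence a diffeomorphism. By degree theory, each point of $B^N\setminus\{\phi(0)\}$ has exactly one preimage. If $\phi(x)=\phi(0)$ for some $x\ne0$, openness at $x$ would give other points two preimages.

## 3. Proof of Theorem 2

We split the variable into blocks and multiply each block by a matrix governed by another block. The dependence runs around a cycle of length three. Because this length is odd, the main feedback term in the Jacobian is positive. We start with the simpler case.

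### 3.1. Degrees $5,9,13,\dots$ in $\mathbb R^{24}$

Let $k\ge2$ be even, and write points of $\mathbb R^5$ as $(v,\zeta)\in\mathbb R^3\times\mathbb C$. Let $u$ be the extension (F1) of $|v|^k$, and put
$$Q=(u,\zeta^k)\circ\mathfrak h:\mathbb H^2\to\mathbb R^3=\operatorname{Im}\mathbb H.$$
This map is harmonic, homogeneous of degree $2k$, invariant under unit quaternions, and nonzero off the origin.

Write $z=(x_1,x_2,x_3)\in(\mathbb H^2)^3$ and $t_j=|x_j|^2$, with indices mod $3$. Let $\lambda$ be large and $\delta=\lambda^{-2}$. By (F1) and (F2) there are real homogeneous polynomials
$$U_j=t_j^k+\delta t_{j+1}^k+R_j$$
with $U_jx_j$ harmonic. Here $R_j$ is a combination of the monomials $t_j^{k-i}t_{j-1}^i$ and $\delta t_{j+1}^{k-i}t_{j-1}^i$, $i\ge1$, with coefficients independent of $\lambda$. Define a harmonic map of degree $2k+1$ by
$$P(z)_j=\bigl(U_j+\lambda Q(x_{j-1})\bigr)x_j.$$

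Put $q_j=U_j+\sigma+\lambda Q(x_{j-1})$ and $N_j=t_j^k+\delta t_{j+1}^k+\sigma+\lambda t_{j-1}^k$. Each monomial of $R_j$ is at most $\lambda^{-1/k}N_j$. So $|q_j|\asymp N_j$, uniformly for large $\lambda$.

Suppose all $x_j\ne0$. Then $DP+\sigma I=\operatorname{diag}(q_j)(I+E)$, where $(Ev)_j=q_j^{-1}dq_j[v]\,x_j$. The range of $E$ lies in $\bigoplus\mathbb Hx_j$, and $E$ kills $\bigoplus(\operatorname{Im}\mathbb H)x_j$. By (F3),
$$\det(DP+\sigma I)=\prod_j|q_j|^8\cdot\det(I+A),\qquad A_{jl}=t_l\partial_{t_l}\log|q_j|^2,$$
where the directions $x_l/|x_l|$ are held fixed.

Deleting the $R_j$ changes the $3\times3$ matrix $A$ by $O(\lambda^{-1/k})$. The resulting matrix $A'$ has bounded nonnegative entries, and
$$A'_{j,j-1}A'_{j-1,j}\le C\,\frac{\lambda t_{j-1}^k}{N_j}\cdot\frac{\delta t_j^k}{N_{j-1}}\le \frac C\lambda.$$
In $\det(I+A')$ the even permutations contribute at least $1$, and the transpositions contribute $O(1/\lambda)$. For large $\lambda$ we get $\det(DP+\sigma I)\ge c\prod N_j^8$. By continuity this holds for all $z$, so $P$ is admissible.

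### 3.2. Degree three

Write $z=(x_1,x_2,x_3,x_4)\in\mathbb H^2\times\mathbb O\times\mathbb H\times\mathbb R^{d-20}$ and $t_j=|x_j|^2$. The fourth block is omitted if $d=20$. Block $j$ will be governed by block $j'$, where
$$1'=3,\qquad2'=1,\qquad3'=2,\qquad4'=3.$$

**Step 1: the matrices.** We define matrices $Q_j(x_{j'})$, quadratic in $x_{j'}$ and acting on block $j$. The quadratics
$$h_1=x_3\mathbf i\bar x_3,\qquad h_2=x_3\mathbf j\bar x_3,\qquad h_3=x_3\mathbf k\bar x_3$$
are harmonic. Write $x_2=(\zeta,\xi)\in\mathbb C\times\mathbb R^6$. Let $Q_1,Q_2,Q_3$ be left multiplication by, respectively,
$$h_1\in\operatorname{Im}\mathbb H,\qquad\mathfrak h(x_1)\in\mathbb R^5\subset\operatorname{Im}\mathbb O,\qquad Q(x_2):=|\xi|^2\mathbf i+\zeta^2\mathbf j\in\operatorname{Im}\mathbb H.$$
On the unit sphere, with $|\zeta|=\sin\vartheta$, we have $|Q|^2=(3+\cos4\vartheta)/4$. Hence
$$|\nabla_{S^7}\log|Q||=\frac{2|\sin4\vartheta|}{3+\cos4\vartheta}\le\frac2{\sqrt8}.\tag{1}$$

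If $d\ge24$, write $\mathbb R^{d-20}=\mathbb H^p\times V$, where $p\ge1$ and $V\subset\mathbb H$ is a real subspace with orthogonal projection $\pi$. With $\epsilon_0=1/16$, set
$$Q_4(x_3)(u,\tau)=\bigl(h_1u+(\epsilon_0h_2\tau,0,\dots,0),\ -\epsilon_0\pi(h_3u_1)\bigr).$$

We claim that for $s\ge0$ and $|x_{j'}|=1$ each $s+Q_j$ is invertible, and that
$$s\,\langle(s+Q_4)^{-1}e,e\rangle\ge-\tfrac14\qquad(|e|=1).\tag{2}$$
Invertibility is clear for $j\le3$. Suppose $(s+Q_4)(u,\tau)=(U,T)$. Eliminating $u$, and using $h_3(s+h_1)^{-1}h_2=(1-sh_1)/(1+s^2)$, gives
$$\langle T,\tau\rangle\ge\Bigl(s+\frac{\epsilon_0^2}{1+s^2}\Bigr)|\tau|^2-\epsilon_0|U||\tau|,\qquad\langle U,u\rangle\ge-\epsilon_0|U||\tau|.$$
The first inequality gives injectivity, and also $s|\tau|\le2$ when $|(U,T)|=1$. Adding the two inequalities then gives (2).

**Step 2: the derivative.** Let $\widetilde Q_j=Q_j+R_j$, where the $R_j(x_{j'})$ are small matrix-valued quadratic forms. For $\lambda\ge1$ put
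$$P_0(z)_j=\bigl(t_j+\lambda\widetilde Q_j(x_{j'})\bigr)x_j.$$
Let $\sigma>0$, $M_j=t_j+\sigma+\lambda\widetilde Q_j$ and $N_j=t_j+\sigma+\lambda t_{j'}$. Whenever the $M_j$ are invertible,
$$DP_0+\sigma I=\operatorname{diag}(M_j)(I+E),\qquad(Ev)_j=M_j^{-1}\bigl(2\langle x_j,v_j\rangle+\lambda\,d\widetilde Q_j[v_{j'}]\bigr)x_j.$$
Assume for now that all $x_j\neq0$.

**Step 3: if all $R_j=0$, then $\det(I+E)\ge1/4$.** No other block depends on the fourth. So that block contributes the factor $1+2\langle M_4^{-1}x_4,x_4\rangle$. This is at least $1/2$, by (2) with $s=(t_4+\sigma)/(\lambda t_3)$.

Now consider the first three blocks. Write $Q_2(x_1)=t_1J$, where $J$ is an orthogonal complex structure. By (F3) we may restrict to $v_1\in\mathbb Hx_1$. For such $v_1$, the matrix $dQ_2[v_1]$ is a multiple of $J$, so we may restrict further to $v_2\in\operatorname{span}(x_2,Jx_2)$.

The operator $E$ kills $(\operatorname{Im}\mathbb H)x_1$. Since $|h_1|=t_3$, it maps $(\operatorname{Im}\mathbb H)x_3$ into $(\operatorname{Im}\mathbb H)x_1$. We pass to the quotient by these two spaces, with coordinates
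$$v=\bigl(\alpha x_1,\ (\beta+\psi J)x_2,\ \gamma x_3\bigr).$$

Each of $M_1,M_2,M_3$ is a rotation times a number $|M_j|$. For $j=1,3$ put
$$a_j=1+\frac{2t_j(t_j+\sigma)}{|M_j|^2}\ge1,\qquad\theta_j=\frac{\lambda^2|Q_j|^2}{|M_j|^2}\in[0,1].$$
Write $M_2=|M_2|(c+sJ)$ with $c,s\ge0$ and $c^2+s^2=1$, and put $\rho=t_2/(t_2+\sigma)$. By (1), $d\log|Q|\,[v_2]=2\beta+2\kappa\psi$ with $|\kappa|\le1/\sqrt8$. In the coordinates $(\alpha,\beta,\psi,\gamma)$, the matrix of $I+E$ is
$$\begin{pmatrix}a_1&0&0&2\theta_1\\2s^2&1+2\rho c^2&0&0\\2sc&-2\rho sc&1&0\\0&2\theta_3&2\kappa\theta_3&a_3\end{pmatrix}.$$
With $b=1+2\rho\in[1,3]$, its determinant is
$$a_1a_3(s^2+bc^2)+8\theta_1\theta_3(s^2+\kappa b\,sc).$$
If the last bracket is nonnegative, this is at least $1$. Otherwise it is at least
$$bc^2+9s^2-\sqrt8\,b\,sc\ge\tfrac12,$$
because $8b^2\le34(b-\frac12)$ on $[1,3]$. This completes Step 3.

**Step 4: stability, uniformly in $\lambda$.** Conjugate $E$ by $\operatorname{diag}(|x_j|)$. With $\hat x_j=x_j/|x_j|$, the $j$-th component becomes
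$$\Bigl(\frac{M_j}{N_j}\Bigr)^{-1}\Bigl(2\frac{t_j}{N_j}\langle\hat x_j,v_j\rangle+\frac{\lambda t_{j'}}{N_j}\,d\widetilde Q_j(\hat x_{j'})[v_{j'}]\Bigr)\hat x_j.$$
This expression and $M_j/N_j$ depend only on the $R_j$, the unit vectors $\hat x_l$, and the points $(t_j,\sigma,\lambda t_{j'})/N_j$ of a closed simplex. When $R_j=0$, Step 1 shows that $M_j/N_j$ is invertible on the whole simplex. Its determinant is positive, since the matrix is $I$ at a vertex.

By compactness there is $\eta_0>0$, **independent of $\lambda,\sigma,z$**, such that $\max\|R_j\|\le\eta_0$ implies
$$\det M_j>0,\qquad\|M_j^{-1}\|\le C/N_j,\qquad\det(I+E)\ge\tfrac18.$$
These bounds extend to all $z$ by continuity. Since $\lambda|x_j||x_{j'}|\le\sqrt\lambda\,N_j$, we have $\|E\|\le C\sqrt\lambda$, and therefore $\|(I+E)^{-1}\|\le C_\lambda$. Also $|x_j|/N_j\le\sigma^{-1/2}$. Consequently
$$\det(DP_0+\sigma I)>0,\qquad|(DP_0+\sigma I)^{-1}z|\le C_\lambda\sigma^{-1/2}\qquad(\sigma>0).\tag{3}$$

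**Step 5: harmonicity.** For $\epsilon\in(0,1)$, let $\mathcal L$ be the Laplacian with $\Delta_\xi$ replaced by $\frac\epsilon3\Delta_\xi$. It annihilates $Q_1,Q_2,Q_4$ and $Q_3-\epsilon|\zeta|^2\mathbf i$. The constants $\ell_j=\mathcal Lt_{j'}$ are at least $4$. For $\delta\in(0,1)$ we have
$$\mathcal L\bigl((t_j+\delta|z|^2)x_j\bigr)=D_jx_j,$$
with constant diagonal matrices satisfying $\|D_j\|\le C(d)$.

Take $R_j=-t_{j'}D_j/(\lambda\ell_j)$, and add $-\epsilon|\zeta|^2\mathbf i$ when $j=3$. Then
$$P=P_0+\delta|z|^2z$$
satisfies $\mathcal LP=0$. Fix $\epsilon$ small and $\lambda$ large, so that $\|R_j\|\le\eta_0$ for all $\delta\in(0,1)$.

Let $\sigma\ge0$ with $(z,\sigma)\ne(0,0)$, and put $\sigma'=\sigma+\delta|z|^2>0$. Then $DP+\sigma I=DP_0+\sigma'I+2\delta zz^T$. By (3),
$$\det(DP+\sigma I)\ge(1-2C_\lambda\sqrt\delta)\det(DP_0+\sigma'I)>0$$
for small $\delta$. Finally, let $S$ be the linear map multiplying $\xi$ by $\sqrt{\epsilon/3}$ and fixing the other variables. Then $S^{-1}\circ P\circ S$ is harmonic and admissible. ∎

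## 4. Proof of Theorem 1

By Theorem 2, it suffices to prove the following.

**Proposition.** *Suppose $\mathbb R^d$, $d\ge3$, carries an admissible map $P$ of degree $m=2k+1\ge3$. Then the conclusion of Theorem 1 holds for this $m$ and $n=d+8$.*

Write $x=(z,y)\in\mathbb R^d\times\mathbb O$, $r=|z|$ and $t=|y|^2$. Call a function of $(z,t)$ *invariant*. Let $\Sigma=\{r=1,\ t=0\}$. Our map will be
$$f(z,y)=\bigl(F(z,t),\ q(z,t)\,y\bigr),\qquad F\in\mathbb R^d,\quad q\in\mathbb O.$$
Where $D_zF$ is invertible, put
$$v=(D_zF)^{-1}\partial_tF,\qquad Y=t\partial_t-t\,v\cdot\nabla_z=\tfrac12y\cdot\nabla_y-t\,v\cdot\nabla_z.$$
The map $f$ stretches the seven directions tangent to the $y$-spheres by $|q|$, and it induces the map $(z,t)\mapsto(F,t|q|^2)$. Hence
$$J_f=|q|^6\,\det D_zF\,\bigl(|q|^2+Y|q|^2\bigr).\tag{4}$$

### 4.1. The first component

**Lemma A.** *For every $\varepsilon>0$ there is an invariant harmonic map $F:\overline{B^n}\to\mathbb R^d$, smooth in $(z,t)$, such that:*

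1. *$F=O(|x|^m)$ and $\det D_zF\ge c|x|^{(m-1)d}$;*
2. *$t|v|\le\varepsilon|x|$ and $1-2z\cdot v>0$ for $x\ne0$;*
3. *$|F|=1$ on $\Sigma$.*

*Proof.* **A polynomial model.** By (F1) and (F2) there is a homogeneous polynomial $U(r^2,t)$ with $U(0,t)=t^k$ and $Uz$ harmonic. Put $F_0=P+\delta Uz$ and $N=r^{2k}+\delta t^k$. Admissibility and homogeneity give $\|(DP+\delta t^kI)^{-1}\|\le C/N$, with $C$ independent of $\delta$. Also
$$\delta\,t^{k-j/2}r^j\le\delta^{j/(2k)}N\qquad(1\le j\le2k).$$
It follows that
$$\|D_zF_0-DP-\delta t^kI\|+|x||\partial_tF_0|\le C\delta^{1/(2k)}N.$$
Fix $\delta$ so small that $\det D_zF_0>0$ off the origin and $v_0=(D_zF_0)^{-1}\partial_tF_0$ satisfies
$$|x||v_0|\le\min(\varepsilon/2,\,1/4).\tag{5}$$
Multiply $F_0$ by a positive constant so that $p=F_0(\cdot,0)$ satisfies $0<|p|<1$ on $S^{d-1}$. On that sphere put $G=p/|p|-p$. Then $G=bp$ with $b$ smooth and positive.

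**Pushing $\Sigma$ outward.** For small $\eta>0$ put $R=1+\eta$, $\nu=(n-2)/2$ and $\Gamma=|z-R\omega|^2+t$. Integrating over $\omega\in S^{d-1}$, define
$$h=c_\eta\!\int\Gamma^{-\nu},\qquad H=c_\eta\!\int G\,\Gamma^{-\nu},\qquad\ell=c_\eta\!\int\Gamma^{-\nu-1},\qquad L=c_\eta\!\int G\,\Gamma^{-\nu-1},$$
where $c_\eta$ is chosen so that $h=1$ on $\Sigma$. The Newtonian potential $H$ is harmonic near $\overline{B^n}$, and differentiation gives
$$\partial_tH=-\nu L,\qquad r\partial_rH=\nu(R^2-r^2+t)L-\nu H.\tag{6}$$
Write $z=r\theta$ and $\rho^2=(R-r)^2+t$. Then $\Gamma=\rho^2+Rr|\theta-\omega|^2$. Since $2\nu=d+6$, for $r\ge1/2$ we obtain
$$c_\eta\asymp\eta^7,\qquad h\asymp(\eta/\rho)^7\le1,\qquad\ell\asymp h/\rho^2.\tag{7}$$
As $\eta\to0$, $H\to0$ smoothly on compact subsets of $\overline{B^n}\setminus\Sigma$. Also $H|_\Sigma\to G$ in $C^\infty$, because the kernel is an approximate identity that commutes with rotations.

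Let $T$ be the Taylor polynomial of $H$ of degree $m$ at $0$. It is invariant and harmonic, and tends to $0$. So $G-(H-T)|_\Sigma\to0$ in $C^\infty(\Sigma)$. Extend this function to an invariant harmonic function $E$ as follows. For its part of spherical degree greater than $m$, use the Poisson integral in $z$. For a component $\phi_l(z)$ of degree $l\le m$, apply (F1) to $r^{2m}\phi_l(z)$. Then $E=O(|x|^{m+1})$, and $E\to0$ smoothly in $(z,t)$. Set
$$F=F_0+H-T+E.$$
Then $F=p/|p|$ on $\Sigma$, which gives property 3, and $F-F_0=O(|x|^{m+1})$.

**Verification.** For $\iota=0,1$ put $A_\iota=D_zF-2\iota\,\partial_tF\,z^T$. Note that $\det A_1=(1-2z\cdot v)\det A_0$. It suffices to show that, for small $\eta$,
$$\det A_0>0,\qquad\det A_1>0,\qquad t|v|\le\varepsilon|x|\qquad\text{on }\overline{B^n}\setminus\{0\}.\tag{8}$$
The lower bound in property 1 then follows near $0$ from $F-F_0=O(|x|^{m+1})$, and elsewhere by compactness.

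Suppose (8) fails at points $x_\eta\to x_*$ along a sequence $\eta\to0$. All quantities below are evaluated at $x_\eta$.

If $x_*\notin\Sigma$, then $D_z(F-F_0)=o(|x|^m)$ and $\partial_t(F-F_0)=o(|x|^{m-1})$. So $D_zF=D_zF_0(I+o(1))$ and $v=(I+o(1))v_0+o(1)$. By (5), the inequalities (8) hold at $x_\eta$ for small $\eta$, a contradiction.

Now let $x_*=(\theta_*,0)\in\Sigma$. Passing to a subsequence, assume $h\to h_*$. Below, $p,b,G$ and their derivatives are evaluated at $\theta_*$. Both normalized kernels concentrate at $\theta_*$, so
$$H=h(G+o(1)),\qquad L=\ell(G+o(1)).$$
The potential commutes with rotations of $z$. Hence for unit vectors $e\perp\theta$ with $e\to e_*$,
$$A_\iota e\to Dp\,e_*+h_*\,dG[e_*]=(1+h_*b)Dp\,e_*+h_*\,db[e_*]\,p.$$
Let $A_\iota^*$ be the matrix $A_\iota$ formed from $F_0$ at $x_*$. By (5), $\det A_\iota^*>0$. By (6),
$$A_\iota\theta=A_\iota^*\theta_*-\nu h_*G+o(1)+M_\iota(G+o(1)),$$
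where
$$M_\iota=\nu\ell\,(R^2-r^2+t+2\iota r^2)/r\ge c\eta\ell.$$
Put $\kappa=(b/m)\det Dp>0$, and recall that $Dp\,\theta_*=mp$. There are two cases.

* If $h_*=0$, then $\det A_\iota=\det A^*_\iota+o(1)+M_\iota(\kappa+o(1))$.
* If $h_*>0$, then (7) gives $\rho\asymp\eta$ and $M_\iota\to\infty$. Hence $\det A_\iota/M_\iota\to(1+h_*b)^{d-1}\kappa$.

In both cases $\det A_\iota\ge c(1+M_\iota)$. By Cramer's rule, $A_0^{-1}$ is bounded. By (7), $t\ell\le Ch$, and so (6) gives
$$tv=-\nu\,t\ell\,A_0^{-1}G+o(1).$$
In the first case $t\ell\to0$. In the second, $A_0^{-1}G=\theta/M_0+o(1)\to0$. Thus $tv\to0$, and (8) again holds at $x_\eta$. This contradiction proves the lemma. ∎

### 4.2. A boundary layer

Fix $F$ as in Lemma A. We adjust $|q|$ on the boundary by adding rapid oscillations in orthogonal directions, in the spirit of Nash's twists. Because of (F2), in this subsection $y$ ranges over $\mathbb R^{10}$. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$.

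**Lemma B.** *Let $\beta\ge0$ be smooth on $\overline{B^d}$, not identically zero, and zero near $\pm e_j$. For large $\Lambda$ there is an invariant harmonic function $w\in C^\infty(\overline{B^{d+10}},\mathbb C)$ with $|w|=\beta(z)$ on the unit sphere and*
$$w=O(|x|^m),\qquad Y|w|^2\ge-\frac C\Lambda|x|^{2m},$$
*where $C$ is independent of $\Lambda$.*

*Proof.* Put
$$s=\tfrac12(1-|x|^2),\qquad a=\sqrt{1-z_j^2}-iz_j,\qquad\Phi=iz_j-as.$$
For $z\in\operatorname{supp}\beta$, the function $a$ is smooth, $\operatorname{Re}a\ge c>0$, and $\nabla\Phi\cdot\nabla\Phi=O(s)$. We have $Ys=-\frac t2(1-2z\cdot v)$. By Lemma A there is therefore $s_0\in(0,1/4)$ such that
$$\operatorname{Re}Y\Phi\ge ct,\qquad|Y\Phi|\le Ct\qquad(s\le s_0,\ z\in\operatorname{supp}\beta).\tag{9}$$

Let $\chi(s)$ be a smooth cutoff, equal to $1$ near $0$ and to $0$ for $s\ge s_0$. Put $w^0=\chi\beta e^{\Lambda\Phi}$. Then
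$$|\Delta w^0|\le C(\Lambda^2s+\Lambda)e^{-c\Lambda s}\le C\Lambda e^{-c\Lambda s/2}.$$
Let $w^1$ be the harmonic extension of the boundary values $\beta e^{i\Lambda z_j}$. The radial solution of $-\Delta\psi=C\Lambda e^{-c\Lambda s/2}$ with zero boundary values satisfies $|\psi'|\le Ce^{-c'\Lambda(1-|x|)}$. So the maximum principle gives $|w^1-w^0|\le\psi\le C/\Lambda$. Interior and boundary gradient estimates [GT] on balls of radius $1/\Lambda$ then give $|\nabla(w^1-w^0)|\le C$.

Next we remove the low-order Taylor terms. Let $\mathcal P$ be the space of complex polynomials in $z$ of degree less than $m$. Let $\Pi$ be the orthogonal projection onto $\mathcal P$ in $L^2(S^{d+9})$. Define $\Psi:\mathcal P\to\mathcal P$ by
$$\Psi(\phi)=\Pi b_\phi,\qquad b_\phi=\beta\exp\bigl(i\Lambda z_j+i\operatorname{Im}(\phi e^{-i\Lambda z_j})\bigr).$$
On the sphere, $z_j$ has no critical point in the support of $\beta$. Integration by parts gives, for every $N$,
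$$\Psi(0)=O(\Lambda^{-N}),\qquad D\Psi(0)\phi=\tfrac12\Pi(\beta\phi)+O(\Lambda^{-N}\|\phi\|).$$
The operator $\phi\mapsto\Pi(\beta\phi)$ is positive definite, and $D^2\Psi$ is bounded independently of $\Lambda$. By the inverse function theorem, $\Psi$ has a zero $\phi$ that is $O(\Lambda^{-N})$ for every $N$.

Let $w$ be the harmonic extension of this $b_\phi$. Its homogeneous terms of degree less than $m$ are invariant, so their restrictions to the sphere lie in $\mathcal P$. Since $\Pi b_\phi=0$, they vanish. By Schauder estimates, $w-w^1=O(1/\Lambda)$ in $C^1$. Hence
$$|w-w^0|\le C/\Lambda,\qquad|\nabla(w-w^0)|\le C.$$

For $|x|\ge1/2$ the vector field $Y$ has length $O(\sqrt t)$. So $Yw=\Lambda(Y\Phi)w^0+O(\sqrt t)$, and (9) gives
$$Y|w|^2\ge c\Lambda t|w^0|^2-C\sqrt t\,|w^0|-C/\Lambda\ge-C'/\Lambda.$$
For $|x|\le1/\sqrt2$ we have $w^0=0$, so $|w|\le C/\Lambda$. Therefore $|w|+|x||\nabla w|\le C|x|^m/\Lambda$ for $|x|\le1/2$. Since $Y$ has length $O(|x|)$, the required bound holds there too. ∎

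### 4.3. Proof of the Proposition

Let $\zeta=z_1+iz_2$. On $\mathbb R^{d+10}$, let $u$ be the extension (F1), in the variable $\zeta$, of $(z_3^2+\dots+z_d^2+t)^k$. Put
$$q_0=(u,\lambda_0\zeta^{2k})\in\mathbb R\times\mathbb C.$$
This map is invariant and harmonic, and $|q_0|\asymp|x|^{m-1}$. On the part of the unit sphere where $\zeta=0$, we have $\frac12u^2+t\partial_tu^2>0$. By compactness and homogeneity, a large $\lambda_0$ gives $\frac12|q_0|^2+t\partial_t|q_0|^2\ge0$ everywhere.

Also $|\nabla_z|q_0|^2|\le C|q_0|^2/|x|$. Apply Lemma A with $\varepsilon$ so small that
$$|q_0|^2+Y|q_0|^2\ge\tfrac14|q_0|^2.\tag{10}$$

The map $g(z)=F(z,1-r^2)$ has Jacobian $(1-2z\cdot v)\det D_zF>0$ on $\overline{B^d}$ and preserves the unit sphere. By (F4) it is a diffeomorphism of $\overline{B^d}$. Hence
$$W(z)=\frac{1-|g(z)|^2}{1-|z|^2}$$
is smooth and positive on $\overline{B^d}$. Multiply $q_0$ by a small positive constant so that $|q_0(z,1-r^2)|^2<W(z)$. This preserves (10).

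Choose smooth $\chi_1,\chi_2\ge0$ on $\overline{B^d}$ with $\chi_1^2+\chi_2^2=1$ and $\chi_j=0$ near $\pm e_j$. Apply Lemma B to
$$\beta_j=\chi_j\sqrt{W-|q_0(z,1-r^2)|^2}\qquad(j=1,2)$$
to obtain $w_1,w_2$. Put
$$q=(q_0,w_1,w_2)\in\mathbb R^7\subset\mathbb O,\qquad f=(F,\,qy).$$
The map $f$ is smooth on $\overline{B^n}$, and it is harmonic by (F2). On the unit sphere,
$$|f|^2=|g|^2+(1-r^2)W=1.$$

Since $|q|^2=|q_0|^2+|w_1|^2+|w_2|^2$, inequality (10) and Lemma B give, for large $\Lambda$,
$$|q|^2+Y|q|^2\ge\tfrac14|q_0|^2-C|x|^{2m}/\Lambda\ge c|x|^{2(m-1)}.$$
By (4), $J_f\ge c|x|^{n(m-1)}$. Since $f$ is smooth and $f=O(|x|^m)$, we also have $\|Df\|\le C|x|^{m-1}$. Thus $\|Df\|^n\le KJ_f$ for some $K$.

By (F4), $f$ is a homeomorphism of $\overline{B^n}$ onto itself. Its leading term $(F_0,q_0y)$ vanishes only at the origin, so $|f(x)|\asymp|x|^m$. ∎

## 5. Proof of Theorem 3

We use two standard facts (see [V], [H]).

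* A locally uniform limit in $\mathbb R^n$ of $K$-quasiconformal maps is constant or $K$-quasiconformal.
* A $K$-quasiconformal map $f$ of $B^n$ onto itself satisfies $|f(x)-f(x')|\le C|f(x)-f(y)|$ whenever $|x-x'|\le|x-y|$, with $C=C(n,K,|f(0)|)$. This follows from quasisymmetry in $\mathbb R^n$, after a Möbius normalization and reflection.

Call a constant *uniform* if it depends only on $n,K,|f(0)|$.

**Near the boundary.** As in [AM], consider $w=1-|f|^2$. It vanishes on the unit sphere, and $|\Delta w|$ is uniformly bounded by [AM, Theorem 2.1]. So $w$ has a uniform $C^{1,1/2}(\overline{B^n})$ bound [GT, Chapter 9]. Harnack's inequality for the functions $1-\langle f,e\rangle$, $|e|=1$, gives
$$w(x)\ge2^{1-n}(1-|f(0)|)(1-|x|).$$
Hence $|\nabla w|$ is uniformly bounded below on the sphere, and therefore on a uniform collar. Since $|\nabla w|\le2\|Df\|$,
$$\|Df(x)\|\ge c\qquad(r_0\le|x|<1),\tag{11}$$
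with $c$ and $r_0$ uniform.

**In the interior.** We use the blow-up argument of [BM]. Let $P_a$, of degree $m_a$, be the first nonzero Taylor term of $f-f(a)$ at $a$. As a limit of rescalings of $f$, it is harmonic and $K$-quasiconformal. So $m_a\le\mu$, and injectivity forces $m_a$ to be odd. For $x\ne0$ we have $DP_a(x)x=m_aP_a(x)\ne0$. Hence $\|Df(x)\|\asymp|x-a|^{m_a-1}$ near $a$.

The set $Z=\{Df=0\}$ is therefore discrete. It is compact by (11), so it is finite, and
$$\|Df(x)\|\asymp\prod_{a\in Z}|x-a|^{m_a-1}\qquad(x\in B^n).\tag{12}$$
We also have, with a uniform constant,
$$\sum_{l=1}^\mu\|D^lf(x)\|\ge c\qquad(x\in B^n).\tag{13}$$
Otherwise, (11) and normal families would give a harmonic limit map whose derivatives of orders $1,\dots,\mu$ vanish at an interior point. By (11) the limit is nonconstant, hence $K$-quasiconformal. Its leading term at that point would contradict the definition of $\mu$.

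**Two-point estimates.** Integrating (12) along a segment gives the upper bound. For the lower bounds, put $r=|x-y|$ and $x_0=(1-r/2)x$. Then $B(x_0,r/2)\subset B^n\cap B(x,r)$, so $|f-f(x)|\le C|f(x)-f(y)|$ on this ball. The derivative estimates for harmonic functions give, with uniform $C$,
$$r^l\|D^lf(x')\|\le C|f(x)-f(y)|\qquad\bigl(x'\in B(x_0,r/4),\ 1\le l\le\mu\bigr).$$
Together with (13), this yields $|f(x)-f(y)|\ge cr^\mu$.

Finally, since $Z$ is finite, we can choose $x'\in B(x_0,r/4)$ at distance at least $c_fr$ from $Z$. Then $|x-a|+|y-a|\le C_f|x'-a|$ for all $a\in Z$. The case $l=1$ and (12) give the remaining lower bound. ∎
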